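\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,graphicx,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lap}{\mathsf{Lap}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\tO}{\tilde O}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1.}}

\title{Near-Optimal $k$-Core Decomposition\\ in the Continual Release Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the edge-differentially private release of all core numbers of an $n$-vertex graph after every update of an insertion-only stream. Epasto, Liu, Mukherjee, and Zhou achieved multiplicative error $2+\eta$ and additive error $O(\eps^{-1}\eta^{-2}\log^3 n)$ in $O(\eps^{-1}\eta^{-4}n\log^5 n)$ space. We achieve multiplicative error $1+\eta$ and additive error $O(\eps^{-1}\eta^{-1}\log n)$ in $O(\eta^{-2}n\log n)$ space, still under pure differential privacy. For constant $\eta$, this additive error is optimal even for static graphs.

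We also study the dependence on $\eta$. Under $(\eps,\delta)$-privacy the error of our algorithm drops to $\tO(\eps^{-1}\eta^{-1/2})$, and we prove a matching lower bound. With no multiplicative error, the optimal additive error is $\tilde\Theta(n^{1/3}\eps^{-2/3})$, which closes a polynomial gap left by Aryanfard, Henzinger, Saulpic, and Sricharan. For one designated vertex, we attain the same rates under pure privacy. Finally, we show that $\Omega(n/\eta^2)$ bits of space are necessary even without privacy.
\end{abstract}

\section{Introduction}

The core number of a vertex is the largest $k$ such that the vertex lies in a subgraph of minimum degree at least $k$. It is a standard measure of how deeply a person is embedded in a network. Such networks grow over time, their edges are sensitive, and they may be too large to store. The \emph{continual release} model~\cite{DNPR10,CSS11} asks for an answer after each update, with the whole sequence of answers differentially private.

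Epasto, Liu, Mukherjee, and Zhou~\cite{ELMZ25} gave the first algorithm for all core numbers in this model, and it uses space sublinear in the number of edges. Its guarantees are weaker than those known in two easier settings. A static private algorithm needs only $O(\eps^{-1}\log n)$ additive error and no multiplicative error~\cite{DHLLSZ25}. A non-private streaming algorithm achieves factor $1+\eta$ in $\tO(n/\eta^2)$ space~\cite{ELM18}. Under continual release, some multiplicative error is unavoidable if the additive error is to be polylogarithmic~\cite{AHSS25}. The natural target is therefore factor $1+\eta$, together with the static additive error and the non-private space bound. We reach this target and show the following.

\begin{itemize}
\item All core numbers can be released with factor $1+\eta$ and logarithmic additive error. To our knowledge, no factor below $2$ was known with polylogarithmic additive error, even with unlimited space.
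\item Under approximate privacy, our trade-off between multiplicative and additive error is optimal up to logarithmic factors, all the way down to $\eta=0$.
\item Our space bound does not depend on $\eps$ and is optimal up to logarithmic factors.
\end{itemize}

\subsection{Our Contributions}

An estimate $\hat k$ of $k$ is a \emph{$(\beta,\zeta)$-approximation} if $k-\zeta\le\hat k\le\beta k+\zeta$. Streams have length $T\le\mathrm{poly}(n)$, and our upper bounds hold with high probability at all times simultaneously. The notation $\tO$ hides powers of $\log n$ and $\log(1/\delta)$. Table~\ref{tab} compares our results with earlier work.

\begin{table}[htbp]
\centering
\caption{Core numbers in insertion-only streams, for $T\ge n^2$. Bounds marked $\dagger$ treat $\eps$ as a constant. A lower bound for one vertex also applies to all vertices.}\label{tab}
\medskip
\resizebox{\textwidth}{!}{%
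\begin{tabular}{llllll}
\toprule
Vertices & Privacy & Factor & Additive error & Space & Reference\\
\midrule
all & $\eps$ & $2+\eta$ & $O(\eps^{-1}\eta^{-2}\log^3n)$ & $O(\eps^{-1}\eta^{-4}n\log^5n)$ & \cite{ELMZ25}\\
all & $\eps$ & $O(1)$ & $\Omega(\eps^{-1}\log n)$, even static & & \cite{DHLLSZ25}\\
one & $\eps$ & $1+\eta$ & $O(\eps^{-1}\eta^{-1}\log^2n)$ & & \cite{FHO21}\\
one & $(\eps,\delta)$ & $1$ & $\Omega(n^{1/4})$ and $\tO(n^{1/3})$ $\dagger$ & & \cite{AHSS25}\\
\midrule
all & $\eps$ & $1+\eta$ & $O(\eps^{-1}\eta^{-1}\log n)$ & $O(\eta^{-2}n\log n)$ & Theorem~\ref{thm:main}\\
all & $(\eps,\delta)$ & $1+\eta$ & $\tO(\eps^{-1}\eta^{-1/2})$ & $O(\eta^{-2}n\log n)$ & Theorem~\ref{thm:main}\\
all & $(\eps,\delta)$ & $1$ & $\tO(n^{1/3}\eps^{-2/3})$ & & Corollary~\ref{cor:additive}\\
one & $\eps$ & $1+\eta$ & $O(\eps^{-1}\eta^{-1/2}\log^{3/2}n)$ & & Theorem~\ref{thm:single}\\
one & $(\eps,\delta)$ & $1+\eta$ & $\Omega(\min\{\eps^{-1}\eta^{-1/2},\,n^{1/3}\eps^{-2/3}\})$ & & Theorem~\ref{thm:error}\\
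all & none & $1+\eta$ & at most $c\eta n$ & $\Omega(\eta^{-2}n)$ bits & Theorem~\ref{thm:space}\\
\bottomrule
\end{tabular}}
\end{table}

\myparagraph{$k$-Core Decomposition (Section~\ref{sec:kcore})}
Our main result improves all three parameters in the $k$-core theorem of~\cite{ELMZ25}.

\begin{theorem}[Informal; see Theorem~\ref{thm:main}]
An $\eps$-edge differentially private algorithm continually releases $(1+\eta,O(\eps^{-1}\eta^{-1}\log n))$-approximations of all core numbers in $O(\eta^{-2}n\log n)$ space. Under $(\eps,\delta)$-privacy the additive error is $\tO(\eps^{-1}\eta^{-1/2})$.
\end{theorem}

\myparagraph{A Single Vertex (Section~\ref{sec:single})}
The problem considered in~\cite{AHSS25} is to track the core number of one designated vertex. For this problem we obtain error $\tO(\eps^{-1}\eta^{-1/2})$ with $\delta=0$.

\myparagraph{Lower Bounds (Section~\ref{sec:lower})}
The exponents of $\eta$ in our approximate-privacy error bound and in our space bound cannot be improved.

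\begin{theorem}[Informal; see Theorems~\ref{thm:error} and~\ref{thm:space}]
Factor $1+\eta$ requires additive error $\Omega(\min\{\eps^{-1}\eta^{-1/2},n^{1/3}\eps^{-2/3}\})$, even for one vertex and approximate privacy. For all vertices it requires $\Omega(n/\eta^2)$ bits of space, even without privacy.
\end{theorem}

One polynomial gap remains. For all vertices under pure privacy, as $\eta\to0$, our upper bound grows as $\eta^{-1}$ and our lower bound as $\eta^{-1/2}$.

\section{Technical Overview}

\subsection{Challenges in Continual Release}

\myparagraph{The Factor of Two}
The algorithm of~\cite{ELMZ25} uses a level data structure in which each vertex moves only polylogarithmically often. This limits the privacy loss, but the analysis of such a structure loses a factor of $2$. Exact peeling avoids that factor. However, it may take $n$ rounds, and an insertion can invalidate the previous peeling order.

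\myparagraph{Many Changes}
For a fixed $k$, the $k$-core may grow $\Omega(n/k)$ times. We therefore cannot afford to compose a static private algorithm over all changes. Moreover, membership in a core is not local: a set of vertices may qualify together when none of them qualifies alone.

\subsection{Detailed Description of Our Techniques}

\myparagraph{Peeling in Secret}
For one threshold, we maintain a growing set $C$ of vertices declared to be in the core. After every update we peel the graph from scratch with noisy thresholds, never removing a vertex of $C$. We reveal only the set of survivors, which becomes the new $C$.

This set is the largest solution of a monotone system of degree constraints, so it does not depend on the peeling order. If a vertex does not survive, making its constraint harder changes nothing. If it survives, making its constraint easier changes nothing. Each vertex therefore behaves like one instance of the sparse vector technique, and an edge is charged only at its two endpoints. The privacy loss is independent of the number of peeling rounds and of the number of times $C$ grows.

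\myparagraph{Thresholds and Sparsification}
We use $\Theta(1/\eta)$ equally spaced thresholds in each dyadic range. The permissible noise doubles from one range to the next, so the privacy losses form a geometric series. Each range works on a sample of the edges and discards those inside all of its declared cores. An edge whose endpoints have minimum core number $k$ is then stored $O(\eta^{-2}k^{-1}\log n)$ times in expectation. The sum of $1/k$ over all edges is at most $n$, which gives the space bound.

\myparagraph{Lower Bounds}
The reduction of~\cite{AHSS25} reads inner products with a secret $d$-bit vector from one core number, and raises that core number by $\Theta(d)$ for each query. A random inner product lies in a window of width $O(\sqrt d)$, and it is enough to learn on which side of the center it falls. We therefore raise the core number by only $\Theta(\sqrt d)$ per query. The same queries yield the space lower bound.

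\section{Related Works}

\myparagraph{Continual Release Model}
Fichtenberger, Henzinger, and Ost~\cite{FHO21} track a monotone statistic with geometrically spaced sparse vector thresholds. Recent black-box reductions treat scalar streaming statistics~\cite{GTZ26} and monotone maximization problems~\cite{CHU26}. These methods follow one objective value, and composing them over $n$ core numbers costs a polynomial factor. For one core number and $\eta=0$, Aryanfard et al.~\cite{AHSS25} prove bounds of $\Omega(\min\{n^{1/4},T^{1/8}\})$ and $\tO(\min\{n^{1/3},T^{1/6}\})$. Zhou~\cite{Zho25} improved the densest subgraph results of~\cite{ELMZ25} by using one sample for both sparsification and privacy amplification, with geometrically decreasing losses. We adopt that idea.

\myparagraph{Private Graph Algorithms}
Private core decomposition was introduced in~\cite{DLRSSY22}. Dhulipala et al.~\cite{DHLLSZ25} obtain the optimal static error by noisy peeling with their multidimensional AboveThreshold mechanism. They also prove that a $\beta$-approximation needs additive error $\Omega((\eps\beta)^{-1}\log n)$. Their algorithm publishes every peeling step, whereas ours must hide these steps. Our noise shift is that of the usual sparse vector proof~\cite{DR14}. Charging only the data that take part in a positive answer is in the spirit of~\cite{KMS21,CL23}.

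\myparagraph{Pure Privacy from Smoothness}
Fitzsimons~\cite{Fit26} obtained the square-root rate for offline query release under pure privacy. Zou~\cite{Zou26} made this efficient by showing that a curvature bound lets a sparse perturbation of the input guarantee pure privacy. Theorem~\ref{thm:single} uses this principle, together with private testing in the sense of~\cite{LT19}.

\myparagraph{Streaming Algorithms}
Sampling at a rate inversely proportional to the core number is due to Esfandiari, Lattanzi, and Mirrokni~\cite{ELM18}. Bera, Chakrabarti, and Ghosh~\cite{BCG20} prove an $\Omega(n^2/\lambda^2)$ space bound for estimating the degeneracy within additive error $\lambda$.

\section{Preliminaries}

\subsection{Setting \& Notation}
The vertex set $V$ is public and has size $n\ge2$. A stream consists of $T\le n^c$ updates, each an edge or $\bot$, where $c$ is a constant. As in~\cite{ELMZ25}, each edge is inserted at most once. The stream is fixed in advance. Let $G_t$ be the graph after $t$ updates, and let $k_t(v)$ be the core number of $v$ in $G_t$. We put $N=\min\{n,\sqrt T\}$, so $k_t(v)\le\sqrt2N$.

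Space is measured in words unless we say bits, and a noise value occupies one word. ``With high probability'' means with probability at least $1-n^{-c'}$ for any prescribed constant $c'$.

\begin{fact}[\cite{MB83}]\label{fact:order}
Every $G_t$ has a \emph{degeneracy order}: an order of $V$ along which $k_t$ is nondecreasing and in which each $v$ has at most $k_t(v)$ later neighbors.
\end{fact}

\begin{fact}[Chernoff bounds]\label{fact:chernoff}
Let $X$ be a sum of independent Bernoulli variables and let $a>0$. If $\mathbb EX\le\mu$, then $\prob[X\ge\mu+a]\le e^{-a^2/(2\mu+a)}$. If $\mathbb EX\ge\mu$, then $\prob[X\le\mu-a]\le e^{-a^2/(2\mu+a)}$.
\end{fact}

\subsection{Differential Privacy Tools}
Two streams are \emph{neighbors} if one is obtained from the other by replacing one insertion with $\bot$. An algorithm $\mathcal A$ is \emph{$(\eps,\delta)$-DP} if
\[
\prob[\mathcal A(S)\in Y]\le e^\eps\,\prob[\mathcal A(S')\in Y]+\delta
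\]
for all neighbors $S,S'$ and all sets $Y$ of output sequences. It is \emph{$\eps$-DP} if this holds with $\delta=0$. The distribution $\Lap(b)$ has density $e^{-|z|/b}/(2b)$.

\begin{fact}[\cite{DR14}]\label{fact:comp}
Privacy parameters add under composition. The composition of $M$ algorithms that are $\gamma$-DP is also $(\gamma\sqrt{2M\ln(1/\delta)}+M\gamma(e^\gamma-1),\delta)$-DP. If $\gamma\sqrt M\le1$ and $\delta\le1/4$, the first parameter is at most $4\gamma\sqrt{M\ln(1/\delta)}$. For streams $j$ neighboring steps apart, an $(\eps,\delta)$-DP algorithm satisfies the privacy inequality with parameters $(j\eps,\delta(e^{j\eps}-1)/(e^\eps-1))$.
\end{fact}

\begin{fact}[{\cite[Theorem 8]{BBG18}}]\label{fact:amp}
Keep each update independently with probability $p$, replace the others by $\bot$, and run an $(\eps,\delta)$-DP algorithm. The result is $(\ln(1+p(e^\eps-1)),p\delta)$-DP. In particular, it is $(2p\eps,\delta)$-DP if $\eps\le1$ or $p=1$.
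\end{fact}

\section{\texorpdfstring{$k$}{k}-Core Decomposition}\label{sec:kcore}

\begin{theorem}\label{thm:main}
Let $\eps\in(0,1]$, $\delta\in[0,1/2]$, and $\eta\in[1/n,1]$. Algorithm~\ref{alg:main} is $(\eps,\delta)$-DP and runs in polynomial time. With high probability it uses $O(\eta^{-2}n\log n)$ space, and its outputs satisfy
\[
k_t(v)\le\hat k_t(v)\le(1+\eta)k_t(v)+\zeta\qquad\text{for all }t\in[T],\ v\in V,
\]
where
\[
\zeta=O\Big(\frac{\log n}{\eps\eta}\Big)\ \text{ if }\delta=0,
\qquad
\zeta=O\Big(\frac{\log n\sqrt{\log(1/\delta)}}{\eps\sqrt\eta}\Big)\ \text{ if }\delta>0.
\]
\end{theorem}

\begin{corollary}\label{cor:additive}
With no multiplicative error, all core numbers can be continually released with additive error $O(\sqrt{N\log n/\eps})$ under $\eps$-DP, and with additive error $O(N^{1/3}Z^{2/3})$ under $(\eps,\delta)$-DP, where $Z=\eps^{-1}\log_2n\sqrt{\log_2(1/\delta)}$.
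\end{corollary}

\begin{proof}
Use $k_t(v)\le\sqrt2N$, and take $\eta=\sqrt{\log_2n/(\eps N)}$ or $\eta=(Z/N)^{2/3}$, respectively. If this value exceeds $1$, output $0$.
\end{proof}

The algorithm also yields dense vertex subsets. The density of a set is the number of edges it spans divided by its size. The next bound removes a factor $\log(1/\eta)$ from the error, and a factor $\eps^{-1}\log(1/\eta)$ from the space, of the pure-DP result in~\cite{Zho25}.

\begin{corollary}\label{cor:dsg}
With the privacy, space, and $\zeta$ of Theorem~\ref{thm:main}, one can continually release a vertex set whose density is, with high probability, at least $\mathrm{OPT}_t/(2+2\eta)-\zeta$. Here $\mathrm{OPT}_t$ is the maximum density in $G_t$.
\end{corollary}

\myparagraph{Algorithm Intuition}
For each threshold, a \emph{detector} maintains a set that contains every vertex whose core number is well above the threshold and no vertex whose core number is well below it. The estimate for $v$ is read from the first detector that does not contain $v$.

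\myparagraph{Analysis}
Appendix~\ref{apx:main} gives the pseudocode and proves Theorem~\ref{thm:main} and Corollary~\ref{cor:dsg}.

\section{A Single Vertex under Pure Privacy}\label{sec:single}

\begin{theorem}\label{thm:single}
Let $\eps\in(0,1]$, $\eta\in[1/n,1]$, and $v^*\in V$. There is an $\eps$-DP algorithm that, with high probability, releases a $(1+\eta,O(\eps^{-1}\eta^{-1/2}\log^{3/2}n))$-approximation of $k_t(v^*)$ at every time $t$.
\end{theorem}

Choosing $\eta$ as in Corollary~\ref{cor:additive} gives purely additive error $O(N^{1/3}\eps^{-2/3}\log n)$. We claim no time or space bound for this algorithm.

\myparagraph{Algorithm Intuition}
We define threshold tests for arbitrary real edge weights, in such a way that every outcome has a smooth log-probability. Second derivatives add over independent tests, so $M$ tests need only $\sqrt M$ times as much noise as one. A rare, large perturbation of the weights then turns the curvature bound into pure privacy.

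\myparagraph{Analysis}
The proof is in Appendix~\ref{apx:single}.

\section{Lower Bounds for Insertion-Only Streams}\label{sec:lower}

\begin{theorem}\label{thm:error}
There is a constant $c_0>0$ with the following property. Let $\eps\in(0,1]$, $\delta\le\eps/20$, $\eta\in[0,c_0]$, and $\eps N\ge1/c_0$. Suppose that on every stream, with probability at least $0.99$, an $(\eps,\delta)$-DP algorithm releases $(1+\eta,\zeta)$-approximations of $k_t(v^*)$ for all $t$, where $v^*$ is a fixed vertex. Then
\[
\zeta=\Omega\Big(\min\Big\{\frac1{\eps\sqrt\eta},\ \frac{N^{1/3}}{\eps^{2/3}}\Big\}\Big).
\]
\end{theorem}

For $\delta>0$, Theorem~\ref{thm:main} and Corollary~\ref{cor:additive} match this bound within a factor $O(\log n\sqrt{\log(1/\delta)})$. For one vertex and $\delta=0$, Theorem~\ref{thm:single} matches it within $O(\log^{3/2}n)$. At $\eta=0$ and constant $\eps$ the bound is $\Omega(\min\{n^{1/3},T^{1/6}\})$, so the upper bound of~\cite{AHSS25} is tight up to logarithmic factors.

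\begin{theorem}\label{thm:space}
There is a constant $c_1>0$ with the following property. Let $1/(c_1\sqrt n)\le\eta\le c_1$ and $\zeta\le c_1\eta n$. Suppose that at the end of any stream of length at most $n^2$, a one-pass algorithm outputs $(1+\eta,\zeta)$-approximations of all core numbers with probability at least $1-1/n$. Then it uses $\Omega(n/\eta^2)$ bits of space.
\end{theorem}

Both theorems are proved in Appendix~\ref{apx:lower}.

\section{Conclusion \& Future Work}
For constant $\eta$, core numbers can be continually released with factor $1+\eta$, the optimal static additive error, and nearly optimal space. For small $\eta$, we determined the error up to logarithmic factors under approximate privacy, and under pure privacy for one vertex. We do not know whether error $\tO(\eps^{-1}\eta^{-1/2})$ is possible for all vertices under pure privacy. Our two methods do not combine directly: the smoothing step introduces negative edge weights, which destroy the monotonicity that the detectors rely on.

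\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{apx:main}

\subsection{Detailed Algorithm Description}

\myparagraph{The Detector}
Algorithm~\ref{alg:det} receives a growing graph $H_t$. We write $\deg_t(v,U)$ for the number of neighbors of $v$ in $U$ in this graph.

\begin{algorithm}[htb]
\caption{Detector with threshold $\tau$ and noise scale $b$}\label{alg:det}
\begin{algorithmic}[1]
\State $C_0\gets\varnothing$; draw $\rho_v\sim\Lap(b)$ for each $v\in V$
\For{$t=1,\dots,T$}
  \State for each $v\in V$, draw $\nu_{v,t}\sim\Lap(b)$ and set $\theta_{v,t}\gets\tau+\rho_v+\nu_{v,t}$
  \State $U\gets V$
  \While{some $v\in U\setminus C_{t-1}$ has $\deg_t(v,U)<\theta_{v,t}$}
    \State remove $v$ from $U$
  \EndWhile
  \State output $C_t\gets U$
\EndFor
\end{algorithmic}
\end{algorithm}

Call $U$ \emph{admissible at time $t$} if $C_{t-1}\subseteq U$ and $\deg_t(v,U)\ge\theta_{v,t}$ for every $v\in U\setminus C_{t-1}$.

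\begin{lemma}\label{lem:largest}
The set $C_t$ is admissible at time $t$ and contains every set that is admissible at time $t$.
\end{lemma}

\begin{proof}
The first claim is the stopping condition of the loop. Let $U'$ be admissible. As long as $U\supseteq U'$, every $v\in U'\setminus C_{t-1}$ has $\deg_t(v,U)\ge\deg_t(v,U')\ge\theta_{v,t}$. Hence no vertex of $U'$ is ever removed.
\end{proof}

\myparagraph{Parameters}
Let $L$ be a sufficiently large constant multiple of $\ln n$. Put $M=\lceil5/\eta\rceil$, $I=\lceil\log_2n\rceil$, and
\[
\Delta=\frac{96ML}{\eps}\ \text{ if }\delta=0,
\qquad
\Delta=\frac{1152L\sqrt{M\ln(1/\delta)}}{\eps}\ \text{ if }\delta>0.
\]
There are $R=M(I+1)$ \emph{levels}. For $0\le i\le I$, \emph{block} $i$ consists of levels $iM+1,\dots,(i+1)M$ and has parameters
\[
D_i=2^i\Delta,\qquad p_i=\min\Big\{1,\frac{30ML}{D_i}\Big\},\qquad b_i=\frac{p_iD_i}{4L}.
\]
For a level $r$ in block $i$, set $\Delta_r=D_i$. The thresholds are $\kappa_0=0$ and $\kappa_r=\kappa_{r-1}+\Delta_r$.

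For such $r$ we have $M(2^i-1)\Delta\le\kappa_{r-1}<\kappa_r\le2MD_i$. Hence $\Delta_r\le\Delta+\kappa_{r-1}/M$. Together with $\Delta_{r+1}\le2\Delta_r$, this gives
\begin{align}
\kappa_r+\Delta_r&\le3M\Delta_r,\label{eq:scale}\\
\kappa_{r+1}+\Delta_{r+1}&\le\kappa_{r-1}+5\Delta_r\le(1+\eta)\kappa_{r-1}+5\Delta\qquad(1\le r<R).\label{eq:grid}
\end{align}
Also $\kappa_{R-1}\ge(M-1)2^I\Delta\ge n$. These facts use only $\Delta\ge1$.

\begin{algorithm}[htb]
\caption{Continual release of all core numbers}\label{alg:main}
\begin{algorithmic}[1]
\State for each level $r$, in block $i$, start an independent detector with $\tau=p_i\kappa_r$ and $b=b_i$
\State $X_i\gets\varnothing$ for each block $i$
\For{each update $e_t$}
  \For{each block $i$}
    \State if $e_t\ne\bot$, add $e_t$ to $X_i$ with probability $p_i$, independently
    \State run step $t$ of each detector $r$ of block $i$ on the edges $X_i$, obtaining $C^r_t$
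    \State delete from $X_i$ the edges that lie inside $C^r_t$ for every level $r$ of block $i$
  \EndFor
  \For{each $v\in V$}
    \State let $r$ be the least level with $v\notin C^r_t$
    \State release $\hat k_t(v)=\kappa_r+\Delta_r$, or $n$ if there is no such level
  \EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

A detector inspects only the degrees of vertices outside its current set, and this set only grows. Deleting edges from $X_i$ therefore does not affect any output. In the analysis of privacy and accuracy, we may assume that block $i$ runs on the graph $H^i_t$ of all edges it has sampled. The running time is clearly polynomial.

\subsection{Privacy Guarantee}

\begin{lemma}\label{lem:detector}
The output sequence $(C_1,\dots,C_T)$ of Algorithm~\ref{alg:det} is $(6/b)$-DP.
\end{lemma}

\begin{proof}
Let $S,S'$ be neighbors, in either order, that differ in the edge $\{x,y\}$. Write $\deg$ and $\deg'$ for their degrees. For all $t$ and $U$, the numbers $\deg_t(v,U)$ and $\deg'_t(v,U)$ are equal if $v\notin\{x,y\}$, and differ by at most $1$ otherwise.

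Fix an increasing sequence $(C_t)$. Let $t_v$ be the first time with $v\in C_t$, or $\infty$ if there is none. Translate the noise vector by setting, for $v\in\{x,y\}$,
\[
\rho'_v=\rho_v+1,\qquad \nu'_{v,t_v}=\nu_{v,t_v}-2\quad(\text{if }t_v<\infty),
\]
and leaving all other coordinates unchanged. The new thresholds at $v\in\{x,y\}$ are $\theta'_{v,t}=\theta_{v,t}+1$ for $t<t_v$ and $\theta'_{v,t_v}=\theta_{v,t_v}-1$. Consequently, for every $v\in V$ and $U\subseteq V$,
\begin{align}
t=t_v\text{ and }\deg_t(v,U)\ge\theta_{v,t}&\ \Longrightarrow\ \deg'_t(v,U)\ge\theta'_{v,t},\label{eq:in}\\
t<t_v\text{ and }\deg'_t(v,U)\ge\theta'_{v,t}&\ \Longrightarrow\ \deg_t(v,U)\ge\theta_{v,t}.\label{eq:out}
\end{align}

Suppose that the original noise produces $(C_t)$ on $S$. We show by induction that the translated noise produces the same sequence on $S'$. Assume that the two runs agree before time $t$, and let $C'_t$ be the next output on $S'$.

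By~\eqref{eq:in}, $C_t$ is admissible in the run on $S'$. Thus $C_t\subseteq C'_t$ by Lemma~\ref{lem:largest}. Conversely, $C'_t$ is admissible in the run on $S$, for the following reasons.
\begin{itemize}
\item If $v\in C_t\setminus C_{t-1}$, then $\deg_t(v,C'_t)\ge\deg_t(v,C_t)\ge\theta_{v,t}$.
\item If $v\in C'_t\setminus C_t$, then $t<t_v$, and~\eqref{eq:out} gives $\deg_t(v,C'_t)\ge\theta_{v,t}$.
\end{itemize}
Hence $C'_t\subseteq C_t$, which completes the induction.

The translation depends only on the fixed output sequence and on $\{x,y\}$, and it has $\ell_1$-norm at most $6$. It therefore changes the joint noise density by a factor of at most $e^{6/b}$. So the probability of $(C_t)$ on $S$ is at most $e^{6/b}$ times its probability on $S'$.
\end{proof}

\begin{lemma}\label{lem:privacy}
In Algorithm~\ref{alg:main}, the collection of all sets $C^r_t$ is $(\eps,\delta)$-DP. Hence so are the released estimates.
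\end{lemma}

\begin{proof}
As a function of its sampled stream, each detector of block $i$ is $\gamma_i$-DP with $\gamma_i=6/b_i=24L/(p_iD_i)$. The block is therefore $M\gamma_i$-DP as a function of that stream. If $p_i<1$, then $M\gamma_i=24/30<1$.

Let $\delta=0$. By Fact~\ref{fact:amp}, block $i$ has privacy parameter $2p_iM\gamma_i=48ML/D_i$ as a function of the input stream. The blocks use independent randomness, and these parameters sum to at most $96ML/\Delta=\eps$.

Let $\delta>0$ and put $\delta_i=\delta/2^{i+1}$. We have $\gamma_i\sqrt M\le1$: this was shown above if $p_i<1$, and it follows from $\Delta\ge24L\sqrt M$ if $p_i=1$. By Fact~\ref{fact:comp}, block $i$ is $(\eps_i,\delta_i)$-DP on its sampled stream, where
\[
\eps_i=\min\big\{M\gamma_i,\ 4\gamma_i\sqrt{M\ln(1/\delta_i)}\big\}.
\]
Since $\eps_i\le1$ whenever $p_i<1$, Fact~\ref{fact:amp} applies. Using $\ln(1/\delta_i)\le(i+2)\ln(1/\delta)$, we get
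\[
\sum_i2p_i\eps_i\le\frac{192L\sqrt{M\ln(1/\delta)}}{\Delta}\sum_{i\ge0}\frac{i+2}{2^i}=\eps.
\]
Finally, $\sum_i\delta_i\le\delta$.
\end{proof}

\subsection{Approximation and Space Guarantees}

\begin{lemma}\label{lem:sandwich}
With high probability, for all $t$ and $r$,
\begin{equation}\label{eq:sandwich}
\{v:k_t(v)\ge\kappa_r+\Delta_r\}\ \subseteq\ C^r_t\ \subseteq\ \{v:k_t(v)\ge\kappa_{r-1}\}.
\end{equation}
\end{lemma}

\begin{proof}
Let level $r$ belong to block $i$, and write $p=p_i$. Each noise value of this level exceeds $b_iL=p\Delta_r/4$ in absolute value with probability $e^{-L}$. There are only polynomially many noise values over all levels. So with high probability all thresholds satisfy
\begin{equation}\label{eq:noise}
p(\kappa_r-\Delta_r/2)\le\theta_{v,t}\le p(\kappa_r+\Delta_r/2).
\end{equation}

For each $t$, fix a degeneracy order of $G_t$, and let $K$ be the left-hand set in~\eqref{eq:sandwich}. Neither depends on the randomness of the algorithm. We claim that with high probability, for all $t$ and $r$:
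\begin{enumerate}
\item[(a)] each $v\in K$ has at least $p(\kappa_r+\Delta_r/2)$ neighbors in $K$ in the graph $H^i_t$;
\item[(b)] each $v$ with $k_t(v)<\kappa_{r-1}$ has fewer than $p(\kappa_r-\Delta_r/2)$ later neighbors in $H^i_t$.
\end{enumerate}
In $G_t$, the count in (a) is at least $\kappa_r+\Delta_r$, and the count in (b) is less than $\kappa_r-\Delta_r$. This proves the claim when $p=1$. When $p<1$, apply Fact~\ref{fact:chernoff} with $\mu=p(\kappa_r\pm\Delta_r)$ and $a=p\Delta_r/2$. By~\eqref{eq:scale},
\[
\frac{a^2}{2\mu+a}\ge\frac{p\Delta_r}{26M}\ge L.
\]
A union bound over $v$, $t$, and $r$ proves the claim.

By (a) and~\eqref{eq:noise}, the set $K\cup C^r_{t-1}$ is admissible at time $t$. Lemma~\ref{lem:largest} gives the first inclusion.

For the second inclusion, suppose $C^r_t\neq\varnothing$, and let $v$ be its earliest vertex in the degeneracy order of $G_t$. It entered at some time $s\le t$, when it had at least $p(\kappa_r-\Delta_r/2)$ sampled neighbors in $C^r_s\subseteq C^r_t$. All of them come later in the order. By (b), $k_t(v)\ge\kappa_{r-1}$. The same bound holds for the rest of $C^r_t$, because core numbers are nondecreasing along the order.
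\end{proof}

\begin{lemma}\label{lem:estimate}
If~\eqref{eq:sandwich} holds, then $k_t(v)\le\hat k_t(v)\le(1+\eta)k_t(v)+5\Delta$.
\end{lemma}

\begin{proof}
Since $\kappa_{R-1}\ge n$, the set $C^R_t$ is empty. So there is a least $r$ with $v\notin C^r_t$, and $k_t(v)<\kappa_r+\Delta_r=\hat k_t(v)$. If $r=1$, then $\hat k_t(v)=2\Delta$. Otherwise $v\in C^{r-1}_t$, so $k_t(v)\ge\kappa_{r-2}$, and~\eqref{eq:grid} gives the upper bound.
\end{proof}

\begin{lemma}\label{lem:space}
With high probability, Algorithm~\ref{alg:main} uses $O(nM^2L)$ space.
\end{lemma}

\begin{proof}
The values $\rho_v$ and the current sets take $O(nR)=O(nML)$ words. The values $\nu_{v,t}$ are discarded after step $t$. It remains to count edges.

For an edge $e=\{u,v\}$ of $G_t$, put $k_t(e)=\min\{k_t(u),k_t(v)\}\ge1$. Charge $e$ to its earlier endpoint in a degeneracy order. A vertex $v$ is charged by at most $k_t(v)$ edges, each with $k_t(e)=k_t(v)$. Therefore $\sum_e1/k_t(e)\le n$.

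Suppose $e\in X_i$ at the end of step $t$. Then an endpoint of $e$ lies outside $C^r_t$ for some level $r$ of block $i$. If~\eqref{eq:sandwich} holds, then~\eqref{eq:scale} gives $k_t(e)<3MD_i$. Thus $\sum_i|X_i|$ is at most the number $Y_t$ of pairs $(e,i)$ such that block $i$ sampled $e\in G_t$ and $D_i>k_t(e)/(3M)$. The variable $Y_t$ is a sum of independent Bernoulli variables, and
\[
\mathbb EY_t\le\sum_e\ \sum_{i:\,D_i>k_t(e)/(3M)}\frac{30ML}{D_i}\le\sum_e\frac{180M^2L}{k_t(e)}\le180nM^2L.
\]
By Fact~\ref{fact:chernoff}, $Y_t\le360nM^2L$ for all $t$ with high probability. During a step, at most $I+1$ further edges are stored.
\end{proof}

Lemmas~\ref{lem:privacy}--\ref{lem:space} prove Theorem~\ref{thm:main} with $\zeta=5\Delta$.

\begin{proof}[Proof of Corollary~\ref{cor:dsg}]
Release $C^r_t$ for the largest $r$ for which this set is nonempty, or $V$ if there is no such $r$. This is private by Lemma~\ref{lem:privacy}. Recall that $\mathrm{OPT}_t\le\max_vk_t(v)$, and assume~\eqref{eq:sandwich} and~\eqref{eq:noise}. If all sets are empty, then $\mathrm{OPT}_t<2\Delta$ and we are done. Otherwise $r<R$ and $C^{r+1}_t=\varnothing$, so~\eqref{eq:grid} gives $\mathrm{OPT}_t\le(1+\eta)\kappa_{r-1}+5\Delta$. It suffices to show that $C^r_t$ has density at least $\kappa_{r-1}/2$.

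Let $s=|C^r_t|$, and let $p$ be the sampling rate of level $r$. By~\eqref{eq:noise}, $C^r_t$ spans at least $ps(\kappa_r-\Delta_r/2)/2$ sampled edges. A fixed $s$-set of density below $\kappa_{r-1}/2$ cannot do so if $p=1$. If $p<1$, it does so with probability at most $e^{-sL/2}$, by Fact~\ref{fact:chernoff} with $\mu=ps\kappa_{r-1}/2$ and $a=ps\Delta_r/4$. Take a union bound over the at most $n^s$ such sets and over all $s$, $t$, and $r$.
\end{proof}

\section{Proof of Theorem~\ref{thm:single}}\label{apx:single}

We may assume $\eps\ge1/n$, since otherwise the output $0$ suffices. We keep $L$, $M$, $R$, $\Delta_r$, and $\kappa_r$ from Appendix~\ref{apx:main}, but now take $\Delta$ to be a sufficiently large constant multiple of $L^{3/2}\sqrt M/\eps$.

\subsection{Detailed Algorithm Description}

Encode a stream by a $0/1$ vector with one coordinate for each time and each pair of vertices. Neighboring streams differ in one coordinate. The algorithm first perturbs each coordinate independently, at the time it belongs to. With probability $e^{-L}$, the coordinate is replaced by a uniformly random element of $\{-B,B+1\}$, where $B=(2/\eps)\ln(2e^L/\eps)$. Call the resulting real vector $w$. In this appendix, $\deg_t(u,U)$ is the sum of the coordinates of $w$ with time at most $t$ that join $u$ to $U$.

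We use the following \emph{stopping rule} for positive numbers $\lambda_1,\lambda_2,\dots$. Draw $\xi$ uniformly from $(0,1)$, put $\Lambda_s=1+\lambda_1+\dots+\lambda_s$, and stop at the first $s$ with $\Lambda_s>1/\xi$. Then
\begin{equation}\label{eq:stop}
\prob[\text{no stop by step }s]=\frac1{\Lambda_s},\qquad
\prob[\text{stop at step }s]=\frac{\lambda_s}{\Lambda_{s-1}\Lambda_s}.
\end{equation}

Fix a level $r$ and put $b=\Delta_r/L$. For each time $t$, consider the following experiment, which starts from $U=V$ and lasts $n$ rounds. Every vertex has its own stopping rule. In each round, every $u\in U$ feeds $\exp((\kappa_r-\deg_t(u,U))/b)$ to its rule, and the vertices whose rules stop are then removed from $U$. Let $\pi_{r,t}(w)>0$ be the probability that $v^*$ survives all rounds.

The algorithm computes these probabilities. For each level it runs one independent stopping rule over $t=1,\dots,T$, with $\lambda_t=e^{L/2}\pi_{r,t}(w)$. At time $t$ it releases $\kappa_r+\Delta_r$ for the least level $r$ that has not stopped, or $n$ if all levels have stopped.

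\subsection{Privacy Guarantee}

Call a positive $C^2$ function $f(w)$ \emph{$a$-smooth} if $|\partial\ln f|\le a$ and $|\partial^2\ln f|\le a^2$ along every coordinate. A product or quotient of an $a$-smooth and an $a'$-smooth function is $(a+a')$-smooth. Any finite sum $f=\sum_jf_j$ of $a$-smooth functions is $2a$-smooth. Indeed, if the index $j$ is drawn with probability $f_j/f$, then
\[
\partial\ln f=\mathbb E[\partial\ln f_j],\qquad
\partial^2\ln f=\mathbb E[\partial^2\ln f_j]+\mathrm{Var}[\partial\ln f_j].
\]
In particular, if all $\lambda_s$ are $a$-smooth, then the probabilities in~\eqref{eq:stop} are $5a$-smooth.

Fix a full transcript of the experiment. Its probability is a product of one factor of the form~\eqref{eq:stop} for each vertex. Each factor is $(5/b)$-smooth, and at most two factors depend on a given coordinate. The product is thus $(10/b)$-smooth. Summing over transcripts shows that $\pi_{r,t}$ is $(20/b)$-smooth. So the probability of each possible stopping time of level $r$, including never, is $(100/b)$-smooth. The levels are independent given $w$. Hence the probability $\varphi(w)$ of any given vector of stopping times satisfies
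\[
\partial^2\ln\varphi\ge-\sum_r\Big(\frac{100L}{\Delta_r}\Big)^2\ge-\alpha,
\qquad\text{where }\alpha=\frac{2\cdot10^4ML^2}{\Delta^2}.
\]
Since $B+1=O(L/\eps)$, our choice of $\Delta$ ensures $\alpha(B+1)\le\eps$.

The remaining step is a two-point version of the smoothing principle of~\cite{Zou26}. Consider the coordinate on which two neighboring streams differ, and condition on the perturbed values of all other coordinates. Let $f(z)$ be the value of $\varphi$ when this coordinate equals $z$. For the input bit $x\in\{0,1\}$, the conditional probability of the given stopping times is
\[
F(x)=(1-e^{-L})f(x)+\tfrac12e^{-L}\big(f(-B)+f(B+1)\big).
\]
By the symmetry $z\mapsto1-z$, we may assume $f(1)\ge f(0)$, so that $F(1)\ge F(0)$. If $f(1)\le e^\eps f(0)$, then $F(1)\le e^\eps F(0)$. Otherwise, convexity of $\ln f(z)+\alpha z^2/2$ gives
\[
\ln f(B+1)\ge\ln f(1)+B\eps-\tfrac12\alpha B(B+1)\ge\ln f(1)+\tfrac12B\eps.
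\]
Then $F(0)\ge\frac12e^{-L}f(B+1)\ge f(1)/\eps$, and so $F(1)\le F(0)+f(1)\le(1+\eps)F(0)$. Averaging over the other coordinates shows that the stopping times are $\eps$-DP. The releases are a function of the stopping times.

\subsection{Approximation Guarantee}

With probability at least $1-Tn^2e^{-L}$, no coordinate is perturbed. Assume this, and fix a level $r$. Write $\xi_u$ for the uniform variable of vertex $u$ in the experiment.

Suppose $k_t(v^*)\ge\kappa_r+\Delta_r$. While the core witnessing this is intact, each of its vertices feeds values at most $e^{-L}$ to its rule. If all $\xi_u\le1/(1+ne^{-L})$, none of these vertices is ever removed. Thus $\pi_{r,t}\ge1-n^2e^{-L}\ge1/2$. By~\eqref{eq:stop}, level $r$ has stopped by time $t$ except with probability $2e^{-L/2}$.

Suppose $k_t(v^*)<\kappa_r-\Delta_r=\kappa_{r-1}$. Every set $U\ni v^*$ then contains a vertex that feeds a value above $e^L$. If all $\xi_u\ge e^{-L}$, some vertex is removed in every round that starts with $v^*\in U$, so $v^*$ does not survive. Thus $\pi_{r,t}\le ne^{-L}$, and the same holds at all earlier times. By~\eqref{eq:stop}, level $r$ has stopped by time $t$ with probability at most $Tne^{-L/2}$.

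By a union bound, with high probability~\eqref{eq:sandwich} holds at $v^*$ for all $r$ and $t$, when ``$v^*\in C^r_t$'' is read as ``level $r$ has stopped by time $t$.'' Lemma~\ref{lem:estimate} then gives additive error $5\Delta=O(\eps^{-1}\eta^{-1/2}\log^{3/2}n)$. \qed

\section{Proofs of Theorems~\ref{thm:error} and~\ref{thm:space}}\label{apx:lower}

\subsection{Sign Queries}

We use a one-bit form of the reconstruction argument of Dinur and Nissim~\cite{DN03}. Given $q^1,\dots,q^m\in\{\pm1\}^d$, call $a\in\{\pm1\}^m$ \emph{correct for} $x\in\{\pm1\}^d$ if $a_j=1$ whenever $\ip{x,q^j}\ge\sqrt d$, and $a_j=-1$ whenever $\ip{x,q^j}\le-\sqrt d$.

\begin{lemma}\label{lem:sign}
There are integers $A$ and $d_0$ such that, for every $d\ge d_0$, there are $m=Ad$ queries and a decoder with the following property. If $a$ is correct for $x$, then the decoder's output on $a$ differs from $x$ in at most $d/20$ coordinates.
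\end{lemma}

\begin{proof}
Fix $x,x'$ at Hamming distance $h>d/20$, and let $q$ be uniformly random. Let $P$ and $P'$ be the sums of $x_iq_i$ over the coordinates where $x$ and $x'$ agree and disagree, respectively. These sums are independent, and $\ip{x,q}=P+P'$ and $\ip{x',q}=P-P'$.

Chebyshev's inequality gives $\prob[|P|\le2\sqrt d]\ge3/4$. Since $3\sqrt d<14\sqrt h$, the central limit theorem bounds $\prob[P'\ge3\sqrt d]$ below by a positive constant once $d$ is large. So with probability at least some constant $c_2>0$, we have both $\ip{x,q}\ge\sqrt d$ and $\ip{x',q}\le-\sqrt d$.

Take $A=\lceil2/c_2\rceil$ and choose $Ad$ independent queries. Some pair lacks such a query with probability at most $4^de^{-2d}<1$. Fix queries for which every pair has one. Then no $a$ is correct for two vectors at distance more than $d/20$. The decoder outputs the first vector for which $a$ is correct, and an arbitrary vector if there is none.
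\end{proof}

Both reductions use the same gadget, with integer parameters $s,\ell\ge1$. Put $d=4s^2$ and $g=\ell s$. The gadget has $2\ell d$ vertices $u_{i,\sigma,c}$, for $i\in[d]$, $\sigma\in\{\pm1\}$, and $c\in[\ell]$. A further vertex \emph{encodes} $x$ if its neighbors in the gadget are exactly the vertices $u_{i,x_i,c}$. Let $Q_j=\{u_{i,q^j_i,c}:i\in[d],c\in[\ell]\}$. A vertex encoding $x$ has $\ell(d+\ip{x,q^j})/2$ neighbors in $Q_j$. This number is
\begin{equation}\label{eq:gadget}
\text{at least }\tfrac{\ell d}2+g\ \text{ if }\ip{x,q^j}\ge\sqrt d,\qquad
\text{at most }\tfrac{\ell d}2-g\ \text{ if }\ip{x,q^j}\le-\sqrt d.
\end{equation}

\subsection{Additive Error}

\myparagraph{Description of Reduction}
We refine the construction of~\cite{AHSS25}. Let $\ell=\lfloor1/\eps\rfloor$ and
\[
s=\big\lfloor c_3\min\{\eta^{-1/2},(N/\ell)^{1/3}\}\big\rfloor
\]
for a small constant $c_3>0$. Put $z_j=\ell d+3gj$ for $0\le j\le m$, and put $\Gamma=z_m+g\le(3A+2)gd$. If $c_3$ is small enough, then
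\[
\eta\Gamma\le g/2\qquad\text{and}\qquad3\Gamma\le N.
\]
If $c_0$ is then small enough, $d\ge d_0$. The graph consists of $v^*$, one gadget, and an ordered set $W$ of $\Gamma+1$ vertices. For a secret $x\in\{\pm1\}^d$, the stream is as follows.

\begin{enumerate}
\item Reserve one update for each $(i,\sigma,c)$. It inserts $\{v^*,u_{i,\sigma,c}\}$ if $\sigma=x_i$, and is $\bot$ otherwise.
\item Insert a clique on $W$.
\item In round $j=1,\dots,m$, join $v^*$ to the first $z_j-\ell d/2$ vertices of $W$, and join each vertex of $Q_j$ to the first $z_j+g$ vertices of $W$. Only missing edges are inserted.
\end{enumerate}

This uses at most $3\Gamma\le n$ vertices and $(3\Gamma)^2\le T$ updates. We pad with isolated vertices and empty updates. Only the first step depends on $x$, and flipping one coordinate of $x$ amounts to $2\ell$ neighboring steps.

\begin{proof}[Proof of Theorem~\ref{thm:error}]
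Consider the end of round $j$. If $\ip{x,q^j}\ge\sqrt d$, then by~\eqref{eq:gadget} the set $W\cup Q_j\cup\{v^*\}$ induces minimum degree at least $z_j+g$. So the core number of $v^*$ is at least $z_j+g$.

Now let $\ip{x,q^j}\le-\sqrt d$. Every gadget vertex outside $Q_j$ has degree at most $z_{j-1}+g+1\le z_j-g$. A subgraph of minimum degree greater than $z_j-g$ contains none of these vertices. By~\eqref{eq:gadget}, $v^*$ has at most $z_j-g$ other neighbors. So its core number is at most $z_j-g$.

Suppose that $\zeta<g/2$. An accurate estimate exceeds $z_j$ in the first case. In the second case it is at most $z_j-g+\eta\Gamma+\zeta<z_j$. Comparing the estimates with the numbers $z_j$ thus gives a vector that is correct for $x$ with probability at least $0.99$. Let $\hat x$ be its decoding. For uniformly random $x$, Lemma~\ref{lem:sign} gives
\[
\frac1d\sum_i\prob[\hat x_i=x_i]\ge0.99\cdot0.95>0.94.
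\]

On the other hand, by Fact~\ref{fact:comp}, $\hat x$ is $(2,\delta')$-DP with respect to flipping one coordinate of $x$, where $\delta'=\delta(e^2-1)/\eps\le0.32$. Let $y_\pm=\prob[\hat x_i=x_i\mid x_i=\pm1]$. Then $y_+\le e^2(1-y_-)+\delta'$ and $y_-\le e^2(1-y_+)+\delta'$. Adding these inequalities gives
\[
\prob[\hat x_i=x_i]=\frac{y_++y_-}2\le\frac{e^2+\delta'}{e^2+1}<0.92,
\]
a contradiction. Hence $\zeta\ge g/2=\ell s/2$. Since $1/(2\eps)\le\ell\le1/\eps$, this is the claimed bound.
\end{proof}

\subsection{Space}

\myparagraph{Description of Reduction}
Let $s=\lfloor1/(8\eta)\rfloor$, and let $\ell$ be the least positive integer with $g=\ell s>2\zeta$. Then
\[
\ell d\le8\zeta s+4s^2\le\frac\zeta\eta+\frac1{16\eta^2}\le2c_1n.
\]
For small $c_1$ we also have $d\ge d_0$ and $m\le n/2$. Reserve a set $W$ of $\ell d+1$ vertices. From the remaining vertices, form as many disjoint groups as possible, each consisting of one gadget and $\ell d/4$ \emph{data vertices}. For small $c_1$, the total number $n'$ of data vertices is at least $n/20$.

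The \emph{prefix} of the stream makes each data vertex $v$ encode its own vector $x^v\in\{\pm1\}^d$ in the gadget of its group. \emph{Suffix $j$} inserts a clique on $W$ and joins every vertex of $Q_j$, in every gadget, to all of $W$.

\begin{proof}[Proof of Theorem~\ref{thm:space}]
After the prefix and suffix $j$, each gadget vertex outside $Q_j$ has degree at most $\ell d/4\le\ell d/2-g$. The set consisting of $W$ and all copies of $Q_j$ induces minimum degree at least $\ell d$. By~\eqref{eq:gadget}, and as in the previous proof, a data vertex $v$ has core number at least $\ell d/2+g$ if $\ip{x^v,q^j}\ge\sqrt d$, and at most $\ell d/2-g$ if $\ip{x^v,q^j}\le-\sqrt d$. Since $\eta\ell d/2\le g/4$ and $\zeta<g/2$, comparing an accurate estimate with $\ell d/2$ distinguishes these cases.

Run each of the $m$ suffixes from a copy of the memory state reached after the prefix. All runs are accurate with probability at least $1-m/n\ge1/2$. In that case Lemma~\ref{lem:sign} recovers the $n'd$-bit string $(x^v)_v$ up to Hamming distance $n'd/20$.

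By averaging, we can fix the randomness so that this happens for at least half of all strings. The recovered string is then a function of the memory state. A Hamming ball of radius $n'd/20$ contains at most $2^{0.3n'd}$ strings. So there are at least $2^{0.7n'd-1}$ distinct states, and the algorithm uses $\Omega(n'd)=\Omega(n/\eta^2)$ bits.
\end{proof}

\end{document}
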